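\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ig}{I^{\mathcal G}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{One-sided boxes minimize geometric influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

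\begin{document}
\maketitle

\begin{abstract}
Keller, Mossel and Sen showed that a set of Gaussian measure $t$ in $\R^n$ has a coordinate of geometric influence at least $ct(1-t)\sqrt{\log n}/n$. We solve the underlying extremal problem exactly in all dimensions above a universal constant: for every $t$, the largest influence is minimized by a box $(-\infty,a]^n$ or by the complement of such a box. This follows from an exact, dimension-free form of Talagrand's inequality. If all influences of a set are below a universal constant, then some one-sided box, or the complement of one, has the same measure and no larger influence in any coordinate. As a consequence we solve, in large dimensions, the isoperimetric problem for transitive sets under uniform enlargement. The results hold for all Boltzmann measures with parameter $\rho>1$.
\end{abstract}

\section{Introduction}

\begin{definition}[\cite{KMS}]
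Let $\mu$ be a probability measure on $\R$, and for a Borel set $E\subset\R$ put
\[
\mu^+(E)=\liminf_{r\downarrow0}\frac{\mu(E+[-r,r])-\mu(E)}{r}.
\]
The \emph{geometric influence} of coordinate $i$ on a Borel set $A\subset\R^n$ is $\ig_i(A)=\E\,\mu^+(A_i^x)$, where $x\sim\mu^{\otimes n}$ and $A_i^x\subset\R$ is the section of $A$ by the line through $x$ in direction $i$.
\end{definition}

In this introduction $\mu$ is the standard Gaussian measure, with density $\phi$ and distribution function $\Phi$. We write $t=\mu^{\otimes n}(A)\in(0,1)$ and $\bar t=\max(t,1-t)$. Keller, Mossel and Sen \cite{KMS} proved the following counterparts of the theorems of Kahn, Kalai and Linial (KKL) \cite{KKL} and of Talagrand \cite{Tal}, the second for sets with influences below $1$:
\begin{equation}\label{eq:KMS}
\max_i\ig_i(A)\ge ct(1-t)\frac{\sqrt{\log n}}n,
\qquad
\sum_i\frac{\ig_i(A)}{\sqrt{\log(1/\ig_i(A))}}\ge ct(1-t).
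\end{equation}
Cordero-Erausquin and Ledoux \cite{CL} later found a semigroup proof that applies to bounded functions and to more general hypercontractive measures. Barthe and Huou \cite{BH} extended the first bound to a wider class of isoperimetric profiles. Correlation inequalities and noise sensitivity were treated in \cite{KMS2}. These works determine orders of magnitude. To our knowledge, neither the best constants in \eqref{eq:KMS} nor the extremal sets have been identified in the literature.

The example used in \cite{KMS} to show that \eqref{eq:KMS} has the right order is a \emph{one-sided box}. By this we mean a set $\prod_i(-\infty,a_i]$ with $a_i\in(-\infty,\infty]$, or its image under $x\mapsto-x$. We prove that this example is exactly optimal.

\begin{theorem}\label{thm:kkl}
There is a universal $n_0$ such that for all $n\ge n_0$, all $t\in(0,1)$ and all Borel sets $A\subset\R^n$ of Gaussian measure $t$,
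\begin{equation}\label{eq:kkl}
\max_i\ig_i(A)\ \ge\ \cI_n(t):=\bar t^{\,1-1/n}\,\phi\bigl(\Phi^{-1}(\bar t^{\,1/n})\bigr).
\end{equation}
A monotone set attains equality if and only if, up to a null set, it or its complement is a one-sided box of measure $\bar t$ with $a_1=\dots=a_n$.
\end{theorem}

As $n\to\infty$ we have, uniformly in $t$,
\[
\cI_n(t)=(1+o(1))\,\frac{\bar t\log(1/\bar t)}n\sqrt{2\log\frac n{t(1-t)}}.
\]

Theorem \ref{thm:kkl} follows from a result on the whole vector of influences. Let $v(s)=e^s\phi(\Phi^{-1}(e^{-s}))$. This is an increasing bijection of $[0,\infty)$, and $v^{-1}(u)\sim u/\sqrt{2\log(1/u)}$ as $u\to0$. A one-sided box whose factors have measures $e^{-\ell_i}$ has measure $t=\exp(-\sum\ell_i)$ and influences $tv(\ell_i)$.

\begin{theorem}\label{thm:tal}
There is a universal $\delta>0$ such that, for every $n$ and every Borel set $A\subset\R^n$ of Gaussian measure $t$ with $\max_i\ig_i(A)\le\delta$,
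\begin{equation}\label{eq:tal}
\sum_{i=1}^n v^{-1}\Bigl(\frac{\ig_i(A)}{\bar t}\Bigr)\ \ge\ \log\frac1{\bar t}.
\end{equation}
Equivalently, there is a one-sided box $B$ of measure $\bar t$ with $\ig_i(B)\le\ig_i(A)$ for all $i$.
\end{theorem}

Every one-sided box of measure at least $1/2$ attains equality in \eqref{eq:tal}. Call a set \emph{transitive} if it is invariant under a transitive group of permutations of the coordinates. We obtain the exact form of \cite[Theorem 1.8]{KMS}.

\begin{corollary}\label{cor:iso}
For $n\ge n_0$, the minimum of
\[
\liminf_{r\downarrow0}\frac{\mu^{\otimes n}(A+[-r,r]^n)-\mu^{\otimes n}(A)}r
\]
over transitive Borel sets of Gaussian measure $t$ equals $n\,\cI_n(t)$.
\end{corollary}

All three results extend to the Boltzmann measures with parameter $\rho>1$, with $n_0$ and $\delta$ depending on $\rho$.

One obstacle to an exact result is that asymptotically optimal sets need not be close to the optimal box. An example is the set of $x$ for which no $i\in\mathbb Z/n\mathbb Z$ has both $x_i>a$ and $x_{i+1}>0$. We therefore arrange for every error term to vanish on boxes. We encode the far upper tails of the coordinates by a Poisson process. The entropy carried by the remaining randomness is estimated with an asymptotically sharp constant, and for a box it is zero. The entropy carried by the Poisson process is estimated by an inequality that is an equality for boxes. The deficits in these two estimates then control the fluctuations of the sections of $A$.

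Several ingredients have earlier sources. We use the $h$-influences and the monotonization of Keller \cite{Kel}, and digit expansions as in \cite{BKKKL}. The function $v$ and the profile $\bar t\log(1/\bar t)$ occur in the theory of uniform enlargement of Bobkov and Houdr\'e; see \cite{Bob,BH}. Combining orthogonality with hypercontractivity, as we do in Section \ref{sec:poisson}, is in the spirit of \cite{FS,Ros}.

Two questions are left open.
\begin{itemize}
\item \emph{Small dimensions.} The value of $n_0$ given by the proof is very large. For the Gaussian measure we expect \eqref{eq:kkl} for all $n$, and \eqref{eq:tal} without any smallness assumption, but we do not prove this. For Boltzmann measures with large $\rho$ some restriction is necessary (Remark \ref{rem:small}).
\item \emph{The worst test.} Corollary \ref{cor:test} below answers a question of \cite{KMS} in part of the range of parameters. The rest of the range remains open.
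\end{itemize}

In Section \ref{sec:prelim} we state the general theorem and reduce it to decreasing subsets of $[0,1]^n$. Section \ref{sec:asym} contains the asymptotically sharp inequality, and Section \ref{sec:poisson} treats the Poisson part. The two are combined in Section \ref{sec:proof}.

\subsection{A statistical application}

Let $Z_1,\dots,Z_n$ be independent $N(\theta,1)$ variables, and consider testing $\theta=\theta_0$ against $\theta=\theta_1>\theta_0$. In \cite[Section 1.1]{KMS} it is asked which test of a given size has the least power, among those with an increasing transitive critical region.

\begin{corollary}\label{cor:test}
Let $n\ge n_0$. If the test $\{\max_iZ_i>K\}$ has power at most $1/2$ at $\theta_1$, then it has the least power among all increasing transitive tests of the same size.
\end{corollary}

\begin{proof}
Let $P(\theta)$ be the probability of the critical region. By \cite[Proposition 1.6]{KMS}, $P'$ is the sum of its geometric influences. These are all equal, so $P'\ge n\cI_n(P)$ by Theorem \ref{thm:kkl}. Hence
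\[
\int_{P(\theta_0)}^{P(\theta_1)}\frac{du}{n\,\cI_n(u)}\ge\theta_1-\theta_0 .
\]
For the maximum test this is an equality, because $P\le1/2$ on $[\theta_0,\theta_1]$.
\end{proof}

\section{Boltzmann measures and thresholds of monotone sets}\label{sec:prelim}

\subsection{The general theorem}

From now on $\rho>1$ is fixed, $\sigma=1-1/\rho$, and $\mu$ is the Boltzmann measure, whose density $\phi$ is proportional to $e^{-|x|^\rho}$. Let $\Phi$ be its distribution function and put
\[
h=\phi\circ\Phi^{-1},\qquad v(s)=e^sh(e^{-s}),\qquad m=v'.
\]
The function $h$ is strictly concave, symmetric about $1/2$, and vanishes at $0$ and $1$. In particular $m>0$. A dilation of $\mu$ multiplies $v$ and all influences by the same factor, so the case $\rho=2$ covers the standard Gaussian measure.

The \emph{$h$-influence} is $I_i^h(A)=\E\,h(\mu(A_i^x))$. We use two facts from \cite{Kel} and \cite[Lemmas 3.2, 3.5 and 3.7]{KMS}. First, $\ig_i(A)\ge I_i^h(A)$, with equality for monotone sets. Second, for every Borel set there is a monotone set of the same measure with no larger $h$-influence in any coordinate.

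\begin{theorem}\label{thm:main}
There is $\delta=\delta(\rho)>0$ such that every Borel set $A\subset\R^n$ with $\mu^{\otimes n}(A)=t\in(0,1)$ and $\max_iI_i^h(A)\le\delta$ satisfies
\[
\sum_i v^{-1}\bigl(I_i^h(A)/\bar t\,\bigr)\ge\log(1/\bar t\,).
\]
For monotone $A$, equality holds if and only if $A$ or its complement is, up to a null set, a one-sided box of measure $\bar t$.
\end{theorem}

The $h$-influences are unchanged by complementation and by reflection. After monotonizing and applying $\Phi$ to each coordinate, we may therefore assume that $A$ is a decreasing subset of $[0,1]^n$ of Lebesgue measure $t\ge1/2$.

For a bounded decreasing function $f$ on $[0,1]^n$, let $\nu_i^f$ be the Stieltjes measure on $(0,1)$ of $p\mapsto-\E[f\mid x_i=p]$. It is linear in $f$. If $f=1_A$ and $p_i(x)$ is the length of $A_i^x$, then $\nu_i^f$ is the law of the \emph{threshold} $p_i$, restricted to $(0,1)$. Thus $I_i^h(A)=\int h\,d\nu_i^f$.

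Given $L>0$, we use the following functions of $p\in(0,1)$ throughout:
\[
q=\min(p,1-p),\qquad T=\log(1/p),\qquad \alpha=\frac{\log(1/q)}L .
\]
We write $\alpha_i$ for $\alpha$ when $L=L_i$.

\subsection{One-dimensional estimates}

If $s=-\log\Phi(a)$ with $a>0$, then
\[
v=\phi(a)/\Phi(a),\qquad m=\rho a^{\rho-1}+v,\qquad m'=m-\rho(\rho-1)a^{\rho-2}/v.
\]
Since $1-\Phi(a)\sim\phi(a)/(\rho a^{\rho-1})$ as $a\to\infty$, we get, as $s\to0$,
\begin{equation}\label{eq:asymp}
\frac{h(s)}s\sim\frac{v(s)}s\sim m(s)\sim\rho\log^\sigma\frac1s,
\qquad -sm'(s)\sim\frac{\sigma m(s)}{\log(1/s)} .
\end{equation}
Let $\ell=e^{-L}$ with $L$ large. By \eqref{eq:asymp}, $v$ is concave on $[0,\ell^{1/2}]$, and $\xi|m'(\xi)|\le 2m(\ell)/L$ for $\xi\le\ell^{3/4}$. So for $0<\xi\le\ell^{3/4}$,
\begin{equation}\label{eq:m}
\Bigl|\frac{m(\xi)}{m(\ell)}-1\Bigr|\le\frac2L\Bigl|\log\frac\xi\ell\Bigr|,
\qquad \frac{v(\xi)}\xi\ge\frac{v(\ell)}{2\ell}.
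\end{equation}
Also, $h(p)/m(\ell)\ge c(\rho)\,q\alpha^\sigma$ for all $p$, and $h(p)/m(\ell)=(1+o(1))q\alpha^\sigma$ when $\alpha\ge L^{-1/2}$. Since $\alpha\ge(\log2)/L$, it follows that as $L\to\infty$, uniformly in $p\in(0,1)$ and $\eps\in(0,1]$,
\begin{equation}\label{eq:compare}
q\min(\alpha,\eps)\le\bigl(\min(\alpha,\eps)^{1-\sigma}+o(1)\bigr)\frac{h(p)}{m(\ell)},
\qquad \frac qL=o(1)\,\frac{h(p)}{m(\ell)} .
\end{equation}

\subsection{Admissible functions}

Let $\psi(u)=u\log(1/u)$ and $\Ent f=\psi(\E f)-\E\psi(f)$. For a concave $F\colon[0,1]\to\R$ with Lipschitz derivative, put
\[
B_F(u,w)=F(u)+F'(u)(w-u)-F(w).
\]
By concavity, for every $[0,1]$-valued random variable $\chi$ and every $u\in[0,1]$,
\begin{equation}\label{eq:gap}
F(\E\chi)-\E F(\chi)\le\E B_F(u,\chi).
\end{equation}
We call such an $F$ \emph{$\beta$-admissible} if $F(0)=F(1)=0$ and $B_F(u,w)\le(u-w)_++\beta(w-u)_+$ for all $u,w$. For instance, $u(1-u)$ is $1$-admissible.

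\begin{lemma}\label{lem:adm}
The function $b(u)=\psi(u)/\psi(1-u)$ is strictly decreasing on $(0,1)$, and $b(1/2)=1$. For $0<\tau_0<\tau_1<1$, the function
\[
F_{\tau_0,\tau_1}(u)=\frac1{\tau_1-\tau_0}\int_{\tau_0}^{\tau_1}\min\{\psi(u),\,b(\tau)\psi(1-u)\}\,d\tau
\]
is $b(\tau_0)$-admissible. It is at most $\psi$, equals $\psi$ on $[\tau_1,1]$, and is at least $b(\tau_1)\psi(1-u)$ on $[0,\tau_1]$. If $\tau_1\le1/2$, then $F_{\tau_0,\tau_1}(u)+u^2/2$ is concave.
\end{lemma}

\begin{proof}
Since $\log(1/u)<(1-u)/u$,
\[
u(1-u)(\log b)'=1-\frac{1-u}{\log(1/u)}-\frac u{\log(1/(1-u))}<0 .
\]
So the integrand $G(u)$ equals $\psi(u)$ for $u\ge\tau$ and $b(\tau)\psi(1-u)$ for $u\le\tau$. It is concave, and its average over $\tau$ has a Lipschitz derivative.

The ratio $G(u)/\psi(u)$ is nondecreasing and at most $1$, and $\psi-u\psi'=u$. Hence $G-uG'\le u$. Likewise $G(u)/\psi(1-u)$ is nonincreasing and at most $b(\tau_0)$, so $G+(1-u)G'\le b(\tau_0)(1-u)$. After averaging, these are the required bounds on $B_F(u,0)$ and $B_F(u,1)$. Convexity of $B_F(u,\cdot)$ gives admissibility. The remaining assertions hold for each $G$. For the last one, use $\psi''\le-1$ and $b(\tau)\ge1$.
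\end{proof}

\section{An asymptotically sharp inequality for monotone functions}\label{sec:asym}

Given $\beta$, write $\beta(p)=\beta$ for $p<1/2$ and $\beta(p)=1$ for $p\ge1/2$.

\begin{proposition}\label{prop:A}
Let $F$ be $\beta$-admissible with $1/2\le\beta\le2$, and let $0<\zeta\le1$. There are $C_\zeta$ and $L_0$, depending only on $F$ and $\zeta$, with the following property. If $f\colon[0,1]^n\to[0,1]$ is decreasing, $L_i\ge L_0$, and $\int q\,d\nu_i^f\le L_i^2e^{-L_i}$ for all $i$, then
\begin{equation}\label{eq:A}
F(\E f)-\E F(f)\le\cC(f):=\sum_i\int q\Bigl((1+\zeta)\beta(p)\min(\alpha_i,1)+\frac{C_\zeta}{L_i}\Bigr)d\nu_i^f .
\end{equation}
\end{proposition}

\subsection{Hypercontractivity for erasures}

The proof uses a hypercontractive estimate for large alphabets. Inequalities of this kind for binary alphabets appear in \cite{NW}. We use the usual entropy method.

\begin{lemma}\label{lem:erase}
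Let $Y$ be uniform on $\{0,\dots,N-1\}^k$, and let $D=D(Y)\in[0,1]$ have mean $\pi\in(0,1)$. Let $U$ contain each index independently with probability $s$, and put $D_U=\E[D\mid Y_U]$. For $0<\kappa\le1$ and $\Lambda=(1+\kappa)(\log N+1/\kappa)$,
\[
\Psi(s):=\E D_U^{1+\kappa}\le\pi^{1+(1-s)/\Lambda}.
\]
In particular, $\int_0^1\Psi(s)\,ds\le\Lambda\pi/\log(1/\pi)$.
\end{lemma}

\begin{proof}
Let $r=1+\kappa$. The functions $x^r\log x^r-x^r+1$ and $x^r-1-r(x-1)$ vanish with their first derivatives at $x=1$. The ratio of their second derivatives is $r(\log x+1/\kappa)$, which is at most $\Lambda$ on $(0,N]$. A nonnegative function $\chi$ of one letter with mean $1$ is at most $N$. By homogeneity, every nonnegative function of one letter therefore satisfies
\[
\Ent(\chi^r)\le\Lambda\bigl(\E\chi^r-(\E\chi)^r\bigr).
\]
Put $\Psi_U=\E_YD_U^r$. By subadditivity of entropy,
\[
s\Psi'(s)=\E_U\sum_{j\in U}(\Psi_U-\Psi_{U\setminus\{j\}})\ge\Lambda^{-1}\E_U\Ent(D_U^r).
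\]
Under the probability density $D_U^r/\Psi_U$, the mean of $D_U^{-\kappa}$ is $\pi/\Psi_U$. Jensen's inequality then gives $\Ent(D_U^r)\ge\kappa^{-1}\Psi_U\log(\Psi_U/\pi^r)$, and the right side is convex in $\Psi_U$. So $y=\log(\Psi/\pi^r)\ge0$ satisfies $sy'\ge y/(\kappa\Lambda)$. Since $\kappa\Lambda\ge1$ and $y(1)\le\kappa\log(1/\pi)$,
\[
y(s)\le s^{1/(\kappa\Lambda)}y(1)\le\Bigl(1-\frac{1-s}{\kappa\Lambda}\Bigr)\kappa\log\frac1\pi .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:A}}

Put $\ell_i=e^{-L_i}$. Let $W_i,Y_i$ be independent and uniform on $[0,1]$, and set
\begin{equation}\label{eq:WY}
\tilde Y_i=\ell_i+(1-2\ell_i)Y_i,\qquad
x_i=\begin{cases}\tilde Y_i&\text{if }W_i\in[\ell_i,1-\ell_i],\\ W_i&\text{otherwise.}\end{cases}
\end{equation}
Then $x$ is uniform, and $f_1(Y)=\E[f(x)\mid Y]$ is decreasing. We bound $\E F(f_1)-\E F(f)$ and $F(\E f_1)-\E F(f_1)$ separately.

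\emph{The tails.} Given $Y$, reveal $W_1,\dots,W_n$ in turn. At step $i$ the new conditional mean is a decreasing function of $x_i$. Apply \eqref{eq:gap}, taking for $u$ its value at $\tilde Y_i$. By admissibility, the expected decrease of $F$ at this step is at most
\begin{multline}\label{eq:tails}
\int\Bigl(\beta\,\Prob\bigl(W_i<\min(\ell_i,p),\ \tilde Y_i>p\bigr)+\Prob\bigl(W_i>\max(1-\ell_i,p),\ \tilde Y_i<p\bigr)\Bigr)d\nu_i^f\\
\le\int\bigl(\beta(p)\min(q,\ell_i)+2\ell_iq\bigr)\,d\nu_i^f .
\end{multline}

\emph{The digits.} Expand each $Y_i$ in base $N\ge3$, and let $e=(i,k)$ denote the $k$th digit of $Y_i$. A superscript $e\to a$ means that this digit is set to $a$. Put
\[
D_{e,a}=|f_1^{e\to a}-f_1^{e\to1}|,\qquad \pi_{e,a}=\E D_{e,a},\qquad \beta_0=\beta,\quad\beta_a=1\ \ (a\ge1).
\]
The difference inside the absolute value is nonnegative for $a=0$ and nonpositive otherwise. So $\pi_{e,a}$ is the integral against $\nu_i^{f_1}$ of the probability that $p$ lies between $Y_i^{e\to a}$ and $Y_i^{e\to1}$. This probability is at most $\min(2Nq,N^{1-k})$. If $N^{-k}\ge q$, it is at most $Nq$, and it vanishes unless $a=0$ (for $p<1/2$) or $a=N-1$ (for $p\ge1/2$). Consequently $\pi_{e,a}\le2N\int q\,d\nu_i^{f_1}$, and
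\begin{equation}\label{eq:digits}
\sum_k\frac1N\sum_a\beta_a\pi_{(i,k),a}\le\int q\Bigl(\beta(p)\frac{\log(1/q)}{\log N}+4N\Bigr)d\nu_i^{f_1}.
\end{equation}
The measure $\nu_i^{f_1}$ is $1-2\ell_i$ times the image of $\nu_i^f|_{(\ell_i,1-\ell_i)}$ under $p\mapsto(p-\ell_i)/(1-2\ell_i)$. This map preserves $\beta(p)$ and replaces $q$ by $q'=(q-\ell_i)/(1-2\ell_i)\le q$. In particular $\pi_{e,a}\le2NL_i^2e^{-L_i}$.

Take a finite set of digits, give them independent uniform times in $[0,1]$, and reveal them in that order. Let $K\ge1$ be a Lipschitz constant of $F'$. By \eqref{eq:gap}, revealing $e$ decreases the expectation of $F$ by at most
\[
\frac1N\sum_a\beta_a\,\E\min(d_a,Kd_a^2)\le\frac{K^\kappa}N\sum_a\beta_a\,\E d_a^{1+\kappa},
\]
where $d_a$ is the conditional mean of $D_{e,a}$ given the digits revealed before $e$. Lemma \ref{lem:erase} gives $\E d_a^{1+\kappa}\le\Lambda\pi_{e,a}/\log(1/\pi_{e,a})$. Choose $\kappa$ small, then $N$ large, then $L_0$ large, so that
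\[
\frac{K^\kappa\Lambda}{\log(1/\pi_{e,a})}\le(1+\zeta)\frac{\log N}{L_i}.
\]
Sum over $e$ using \eqref{eq:digits}, and let the finite set exhaust all digits. Martingale convergence gives
\begin{equation}\label{eq:middle}
F(\E f_1)-\E F(f_1)\le\sum_i\int q\Bigl((1+\zeta)\beta(p)\alpha_i+\frac{8N\log N}{L_i}\Bigr)d\nu_i^{f_1}.
\end{equation}
Finally, $(1-2\ell_i)q'\log(1/q')\le(q-\ell_i)\log(1/q)+q$ for $q>\ell_i$, and for all $q$,
\[
\min(q,\ell_i)+(q-\ell_i)_+\alpha_i\le q\min(\alpha_i,1)+q/L_i .
\]
Adding \eqref{eq:middle} and the sum over $i$ of \eqref{eq:tails} now proves \eqref{eq:A}. \qed

\subsection{A strict gain for small thresholds}

For entropy we need a weight $\beta<1$, even when the mean is $1/2$. This is possible if the function is not close to an indicator. Fix
\[
\eta=10^{-4},\qquad\beta_*=b(1/2+\eta/2)\in(1/2,1).
\]

\begin{proposition}\label{prop:B}
For each $\zeta\in(0,1]$ there are $C_\zeta$ and $L_0$ with the following property. Let $g\colon[0,1]^n\to[0,1]$ be decreasing with mean $t$, and let $L_i\ge L_0$ and $\int q\,d\nu_i^g\le L_ie^{-L_i}$ for all $i$. Suppose that
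\begin{equation}\label{eq:regime}
t\ge\tfrac12+\eta,\qquad\text{or}\qquad |t-\tfrac12|\le\eta\ \text{ and }\ \Var g\le0.18 .
\end{equation}
Then $\Ent g\le\cC(g)$, where $\cC$ is as in \eqref{eq:A} with $\beta=\beta_*$.
\end{proposition}

\begin{proof}
Let $F=F_{1/2+\eta/2,\,1/2+\eta}$. In the first case $\Ent g\le F(t)-\E F(g)$, and Proposition \ref{prop:A} applies.

In the second case put $a=0.98$. The one-sided Chebyshev inequality gives $\Prob(g>a)\le0.44$. For a large integer $k$ let $w=0.02/k$, and write
\[
g=ag_0+w\sum_{j=1}^kg_j,\qquad g_0=\frac{\min(g,a)}a,\qquad g_j=\min\Bigl(1,\frac{(g-a-(j-1)w)_+}w\Bigr).
\]
If $L_0\ge1/w$, all these functions satisfy the hypothesis of Proposition \ref{prop:A}. We have $\E g_0\ge(t-0.02\cdot0.44)/0.98>1/2+\eta$, so $\Ent g_0\le\cC(g_0)$ as in the first case. For almost every $u\in(0,1)$,
\[
\frac d{du}\Ent\min(g,u)=\Prob(g>u)\log\frac u{\E\min(g,u)}\le\Prob(g>u)\log\frac1t .
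\]
Since $\log(1/t)<0.7$, we get $\Ent g\le a\,\cC(g_0)+0.7w\sum_{j\ge1}\E g_j$.

For $j\ge1$ we have $\E g_j\le0.44$. On $[0,0.44]$ we have $F(u)\ge0.7u$, by concavity and because $F(0.44)\ge b(0.5001)\psi(0.56)>0.32$. Hence $0.7\,\E g_j\le\cC(g_j)+\E F(g_j)$. At any point at most one of $g_1,\dots,g_k$ lies in $(0,1)$, and none does if $g\le a$. So
\[
\sum_{j\ge1}\E F(g_j)\le\Prob(g>a)\le5\Var g\le10\Ent g .
\]
By linearity of $\cC$ we obtain $(1-10w)\Ent g\le\cC(g)$. Running the argument with $\zeta/2$ and with $k$ large proves the claim.
\end{proof}

\section{Fluctuations of the thresholds}\label{sec:poisson}

\subsection{A deficit estimate on Poisson space}

Let $\omega$ be a Poisson process of unit intensity on a finite disjoint union $Z$ of bounded intervals. Let $\omega_s$ be obtained by keeping each point with probability $s$. We use three standard facts \cite[Chapters 18 and 20]{LP}. Decreasing functions of a Poisson process are positively correlated (the Harris inequality). Also, by the chaos expansion, every bounded $f$ satisfies
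\begin{equation}\label{eq:chaos}
\Var\E[f\mid\omega_s]\le s\Var f,\qquad
\int_Z\bigl(\E[f(\omega)-f(\omega\cup\{z\})]\bigr)^2dz\le\Var f .
\end{equation}
The interpolation in the next proof is the one used by Wu \cite{Wu} for his modified logarithmic Sobolev inequality.

\begin{lemma}\label{lem:poisson}
Let $f(\omega)\in\{0,1\}$ be decreasing, with mean $g$. Put $\pi_z=\E[f(\omega)-f(\omega\cup\{z\})]$ and $\Delta=\int_Z\pi_z\,dz-\psi(g)$. Then $\Delta\ge0$. If $g\ge1/4$, then
\[
\int_Z\pi_z(g-\pi_z)\,dz\le C\Delta
\]
for a universal constant $C$.
\end{lemma}

\begin{proof}
Let $u=\E[f(\omega)\mid\omega_s]$, $c=\E[f(\omega\cup\{z\})\mid\omega_s]$ and $d=u-c\ge0$, so that $\E d=\pi_z$. As $s$ increases, $u$ jumps to $c$ at rate $dz$ and has drift $\int d\,dz$. Hence every admissible $F$ satisfies
\[
F(g)=\int_Z\int_0^1\E B_F(u,c)\,ds\,dz .
\]
If $F(g)=\psi(g)$, this says that $\Delta=\int_Z\Delta_z\,dz$, where
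\[
\Delta_z=\int_0^1\E[d-B_F(u,c)]\,ds
\]
has a nonnegative integrand. Taking $F=F_{g/4,g/2}$ proves $\Delta\ge0$; the case $g=0$ is trivial.

For $g\ge1/4$ take $F=F_{1/8,1/4}$. The function $c\mapsto B_F(u,c)-(u-c)^2/2$ is convex, vanishes at $u$, and is at most $u-u^2/2$ at $0$. Therefore $B_F(u,c)\le d-cd/2$. By the Harris inequality and \eqref{eq:chaos},
\[
\E[cd]=\E[cu]-\E c^2\ge(g-\pi_z)g-(g-\pi_z)^2-s(g-\pi_z)=(g-\pi_z)(\pi_z-s).
\]
Integrating over $s\le\pi_z$ gives $\Delta_z\ge(g-\pi_z)\pi_z^2/4$.

We also have $\E B_F(u,c)\le K\E d^2\le K\pi_z(\pi_z+s)$ for a universal $K\ge1$. If $\pi_z\le1/(4K)$, integrating over $s\le1/(4K)$ gives $\Delta_z\ge\pi_z/(8K)$. In all cases $\Delta_z\ge\pi_z(g-\pi_z)/(16K)$.
\end{proof}

\subsection{Splitting the coordinates}\label{sec:split}

Let $A\subset[0,1]^n$ be decreasing, of measure $t$. Assume that
\begin{equation}\label{eq:standing}
t\ge0.49,\qquad I_i^h(A)=tv(\ell_i),\qquad \ell_i=e^{-L_i},\qquad L_0\le L_i<\infty,\qquad\sum_i\ell_i\le1 .
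\end{equation}
Fix $\eps\in(0,1/4]$ and put $\lambda_i=\ell_i^{1-\eps}$. We take $L_0$ large in terms of $\eps$ and $\rho$, and in particular $L_0\ge1/\eps$. In the rest of this section $C$ denotes universal constants.

Write $\nu_i=\nu_i^{1_A}$. Since $h\ge c(\rho)q$, \eqref{eq:asymp} gives $\int q\,d\nu_i\le L_i\ell_i$. Let $T_i=\log(1/p_i(x))$ and $\theta_i(\xi)=\Prob_A(T_i>\xi)$, where the subscript $A$ means conditioning on $x\in A$. Then
\begin{equation}\label{eq:theta}
t\theta_i(\xi)=\int_{T>\xi}p\,d\nu_i,\qquad\E_Av(T_i)=v(\ell_i).
\end{equation}
If $A$ is a box, then $T_i=\ell_i$ on $A$.

Let $Z=\bigcup_i\{i\}\times[0,\lambda_i]$, let $\omega$ be a Poisson process on $Z$, and let $y\in[0,1]^n$ be uniform and independent of $\omega$. Put $x_i=e^{-\xi}$ if $\xi$ is the first point of $\omega$ in the $i$th interval, and $x_i=e^{-\lambda_i}y_i$ if that interval is empty. Then $x$ is uniform, and $f(y,\omega)=1_A(x)$ is decreasing in both arguments.

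Apply Lemma \ref{lem:poisson} for fixed $y$, and denote its quantities by $g(y)$, $\pi_{i,\xi}(y)$ and $\Delta(y)$. Put $\Delta=\E\Delta(y)$. Adding the point $(i,\xi)$ replaces $x_i$ by $\max(x_i,e^{-\xi})$. So $\pi_{i,\xi}(y)$ is nonincreasing in $\xi$, and it equals $\Prob(x\in A,\,T_i>\xi\mid y)$ for almost every $\xi$. It follows that
\begin{equation}\label{eq:identity}
\psi(t)=\Ent g+t\sum_i\int_0^{\lambda_i}\theta_i(\xi)\,d\xi-\Delta .
\end{equation}

The measure $\nu_i^g$ is $e^{-\lambda_i}$ times the image of $\nu_i|_{\{T>\lambda_i\}}$ under $p\mapsto p'=e^{\lambda_i}p$. For $T>\lambda_i$ put
\[
r_i=e^{-\lambda_i}q(p')=\min(p,\,e^{-\lambda_i}-p).
\]
Since $r_i\le q$ and $r_i\le q(p')$,
\begin{equation}\label{eq:transfer}
\int q\,d\nu_i^g\le\int_{T>\lambda_i}q\,d\nu_i\le L_i\ell_i,\qquad r_i\alpha_i(p')\le r_i\alpha_i(p)+q/L_i .
\end{equation}
Proposition \ref{prop:A} with $F(u)=u(1-u)$ now gives, for $L_0$ large in terms of $\zeta$,
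\begin{equation}\label{eq:varg}
\Var g\le\sum_i\int_{T>\lambda_i}q\Bigl((1+\zeta)\min(\alpha_i,1)+\frac{C_\zeta}{L_i}\Bigr)d\nu_i .
\end{equation}
If $g$ satisfies \eqref{eq:regime}, then Proposition \ref{prop:B} gives, with $\beta=\beta_*$,
\begin{equation}\label{eq:entg}
\Ent g\le\sum_i\int_{T>\lambda_i}\Bigl((1+\zeta)\beta(p)\,r_i\min(\alpha_i,1)+\frac{C_\zeta q}{L_i}\Bigr)d\nu_i .
\end{equation}
Here we used that $\beta(p')\ne\beta(p)$ only if $\alpha_i(p)\le1/L_i$.

Finally, define
\[
\cP_i=\int_{T>\lambda_i}q\min(\alpha_i,\eps)\,d\nu_i,\qquad\cP=\sum_i\cP_i .
\]
We have $\min(\alpha_i,\eps)\ge1/(2L_i)$. So \eqref{eq:varg} with $\zeta=1$ yields
\begin{equation}\label{eq:epsvar}
\eps\Var g\le C\cP .
\end{equation}

\subsection{The fluctuation estimate}

For $M=2^{k_0}\ge8$ let $S_i=\min(T_i,M\ell_i)$, and put
\[
\cV=\sum_i\frac{\Var_AS_i}{L_i\ell_i},\qquad
\cT=\sum_i\frac1{L_i}\int_{M\ell_i}^{\lambda_i}\theta_i(\xi)\log\frac\xi{\ell_i}\,d\xi .
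\]

\begin{proposition}\label{prop:C}
There are universal constants $M$ and $C_0\ge1$ such that, for $L_0$ large in terms of $\eps$ and $\rho$,
\[
\cV+\cT\le C_0(\eps\Delta+\cP).
\]
\end{proposition}

In the $i$th interval of $Z$ consider the \emph{windows}
\[
Q_{i,0}=[0,M\ell_i],\qquad Q_{i,k}=[2^{k-1}\ell_i,2^k\ell_i]\quad(M\le2^k\le\lambda_i/\ell_i).
\]
Almost every point lies in at most two windows. For $Q=Q_{i,k}$, let $\pi_Q(y)$ be the average of $\pi_{i,\xi}(y)$ over $\xi\in Q$, and let $\kappa_Q=\max(k,1)/L_i$. Note that $\kappa_Q\le2\eps$. By \eqref{eq:theta}, \eqref{eq:m} and Markov's inequality,
\begin{equation}\label{eq:markov}
\E_AS_i\le2\ell_i,\qquad\E\pi_{Q_{i,k}}\le\theta_i(2^{k-1}\ell_i)\le2^{2-k}\quad(k\ge k_0).
\end{equation}
We write $\sum'$ for a sum over the windows with $k\ge k_0$.

\begin{lemma}\label{lem:spectral}
With $C$ independent of $M$,
\[
\sum_i\frac{|Q_{i,0}|}{L_i}\Var\pi_{Q_{i,0}}\le C\cP,\qquad
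{\sum}'\kappa_Q|Q|\,\E\pi_Q^2\le C\cP+2M^{-1/4}{\sum}'\kappa_Q|Q|\,\E\pi_Q .
\]
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop:C}]
Put
\[
\cD_i(\xi)=\E\bigl[\pi_{i,\xi}(g-\pi_{i,\xi})+\pi_{i,\xi}1_{\{g<1/4\}}\bigr],\qquad\cD=\sum_i\int_0^{\lambda_i}\cD_i(\xi)\,d\xi .
\]
We have $\int_Z\pi_z(y)\,dz\le\Delta(y)+1$ and $\Prob(g<1/4)\le C\Var g$. Lemma \ref{lem:poisson} and \eqref{eq:epsvar} therefore give
\begin{equation}\label{eq:D}
\eps\cD\le C\eps(\Delta+\Var g)\le C(\eps\Delta+\cP).
\end{equation}

We start with $\cV$. Fix $i$, and let $Q=Q_{i,0}$, $\tau=|Q|\pi_Q$ and $s_0=\E_AS_i=\E\tau/t\le|Q|$. Given $y$ and $x\in A$, the tail function of $S_i$ on $Q$ is $\pi_{i,\xi}/g$. For independent copies $S,S'$ of a variable with values in $Q$ we have $\Var S\le\frac12|Q|\,\E|S-S'|$. Thus on $\{g\ge1/4\}$,
\[
\E[1_A(S_i-s_0)^2\mid y]\le4|Q|\int_Q\pi_{i,\xi}(g-\pi_{i,\xi})\,d\xi+4(\tau-s_0g)^2 .
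\]
On $\{g<1/4\}$ the left side is at most $|Q|^2$. Since $\tau-s_0g$ has mean zero,
\[
\frac{\Var_AS_i}{\ell_i}\le CM^2\Bigl(\int_Q\cD_i+|Q|\Var\pi_Q+\ell_i\Var g\Bigr).
\]
Divide by $L_i\ge1/\eps$ and sum over $i$. By \eqref{eq:D}, Lemma \ref{lem:spectral}, \eqref{eq:epsvar} and $\sum\ell_i\le1$,
\begin{equation}\label{eq:V}
\cV\le CM^2(\eps\Delta+\cP).
\end{equation}

We turn to $\cT$. Let $\xi\in[M\ell_i,\lambda_i]$ with $2^k\ell_i\le\xi<2^{k+1}\ell_i$. Then $\pi_{i,\xi}\le\pi_{Q_{i,k}}$, so for almost every such $\xi$,
\[
t\theta_i(\xi)\le4\cD_i(\xi)+4\E\pi_{Q_{i,k}}^2 .
\]
As $\log(\xi/\ell_i)\le\min(2k,\eps L_i)$, this gives $\cT\le C\eps\cD+C\sum'\kappa_Q|Q|\,\E\pi_Q^2$.

By \eqref{eq:markov} and $M\ge8$,
\[
\int_{Q_{i,k_0}}\theta_i=\E_A(S_i-M\ell_i/2)_+\le\frac{\Var_AS_i}{\ell_i}.
\]
On the later windows $k\le3\log(\xi/\ell_i)$. Hence $\sum'\kappa_Q|Q|\,\E\pi_Q\le k_0\cV+3\cT$, and Lemma \ref{lem:spectral} gives
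\[
\cT\le C(\eps\Delta+\cP)+CM^{-1/4}(k_0\cV+3\cT).
\]
Choose $M$ with $3CM^{-1/4}\le1/2$, and use \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spectral}]
Represent each $y_j$ as in \eqref{eq:WY}, by $W_j$ and the binary digits (bits) of $Y_j$. For a function $\chi$ of $y$, let $\chi=\sum_U\chi^U$ be its orthogonal Efron--Stein decomposition, indexed by finite sets $U$ of these independent variables. For a variable $e$ put $\partial_e\chi=\chi-\E_e\chi$. Give $W_j$ weight $1$ and each bit of $Y_j$ weight $1/L_j$. Let $w(U)$ be the total weight of $U$, and put
\[
\cE(\chi)=\sum_U\min(w(U),\eps)\,\|\chi^U\|_2^2 .
\]

Consider first $\chi=1\{y_j<p\}$. It satisfies $\Var\chi\le q$ and $\|\partial_{W_j}\chi\|_2^2\le2\min(q,\ell_j)\le2q\alpha_j$. For the $k$th bit $e$ of $Y_j$ we have $\|\partial_e\chi\|_2^2\le\min(q,2^{1-k})$, and $\partial_e\chi=0$ if $q\le\ell_j$. The sum over all bits is therefore at most $Cq\min(\log(1/q),L_j)$. Hence $\cE(\chi)\le Cq\min(\alpha_j,\eps)$.

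With $\omega$ and the other coordinates of $y$ fixed, $f$ is either constant in $y_j$ or is such a function $\chi$, with $p$ distributed according to $\nu_j^g$. Moreover $\min(w(U),\eps)$ is subadditive in $U$. So \eqref{eq:transfer} gives
\begin{equation}\label{eq:energy}
\E_\omega\cE(f)\le C\cP,\qquad
\sum_{e\text{ bit of }Y_j}\|\partial_ef\|_1\le CL_j\int q\,d\nu_j^g\le CL_j^2\min(\ell_j,\cP_j).
\end{equation}
Here we used $\|\partial_ef\|_1=2\|\partial_ef\|_2^2$. Apply the second inequality of \eqref{eq:chaos} to each $f^U(y,\cdot)$. Together with Jensen's inequality on each window, this yields
\begin{equation}\label{eq:bessel}
\sum_Q|Q|\,\cE(\pi_Q)\le2\int_Z\cE(\pi_z)\,dz\le2\,\E_\omega\cE(f)\le C\cP .
\end{equation}
We also use a consequence of Bonami's inequality \cite[Chapter 9]{OD}. If $|\chi|\le1$, then
\begin{equation}\label{eq:bonami}
\sum_{U\text{ a set of bits},\ |U|\le d}\|\chi^U\|_2^2\le3^d\|\chi\|_{4/3}^2\le3^d\|\chi\|_1^{3/2}.
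\end{equation}

For each $Q=Q_{i,k}$ we divide the sets $U$ into three classes, and bound the sum of $\kappa_Q|Q|\,\|\pi_Q^U\|_2^2$ over each class.

\emph{Class 1: $w(U)\ge\kappa_Q/100$.} Here $\kappa_Q\le100\min(w(U),\eps)$. By \eqref{eq:bessel}, the total over all windows is at most $C\cP$. Every other $U$ consists of bits only.

\emph{Class 2: $w(U)<\kappa_Q/100$, and every coordinate $j$ met by $U$ has $L_j\le10L_i$.} Here $|U|<\max(k,1)/10$. If $k=0$, then $U$ is empty and does not contribute to the variance. If $k\ge k_0$, then by \eqref{eq:bonami} and \eqref{eq:markov} the sum of $\|\pi_Q^U\|_2^2$ over the class is at most
\[
3^{k/10}\,2^{1-k/2}\,\E\pi_Q\le2M^{-1/4}\,\E\pi_Q .
\]

\emph{Class 3: all other sets.} Assign $U$ to a coordinate $j$ that it meets and for which $L_j$ is largest. Then $L_j>10L_i$ and $|U|\le L_j/100$. Let $e$ be a bit of $Y_j$.

The function $f$ depends on the $i$th interval of $\omega$ only through its first point, which has density $e^{-s}$. Add a point at $\xi$ and integrate over $\xi\in[0,\lambda_i]$. The resulting measure for the first point has density $(1+\lambda_i-s)e^{-s}\le2e^{-s}$. Therefore
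\[
\|\partial_e\pi_Q\|_1\le(1+2/|Q|)\|\partial_ef\|_1\le3e^{L_j/10}\|\partial_ef\|_1 .
\]
The windows with $L_i<L_j/10$ have total length at most $2e^{L_j/10}$, because $\sum\ell_i\le1$. Apply \eqref{eq:bonami} to $\partial_e\pi_Q$, sum over $e$ and over these windows, and use \eqref{eq:energy}. The sets assigned to $j$ contribute at most
\[
C\,3^{L_j/100}e^{L_j/4}\Bigl(\sum_{e\text{ bit of }Y_j}\|\partial_ef\|_1\Bigr)^{3/2}
\le Ce^{0.27L_j}L_j^3\,\ell_j^{1/2}\,\cP_j\le C\cP_j .
\]
Adding the three classes proves both assertions.
\end{proof}

\section{Exact lower bounds on geometric influences}\label{sec:proof}

In this section the values of $\eps$ are fixed first. The symbol $o(1)$ denotes a quantity that can be made arbitrarily small, uniformly in $n$, $A$, $i$ and $p$, by choosing $\zeta$ small and then $L_0$ large.

\subsection{Averaging over the splitting level}

\begin{proposition}\label{prop:D}
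There are $\eps_1>\dots>\eps_J>0$ and $L_0$, depending only on $\rho$, with the following property. Let $A$ satisfy \eqref{eq:standing}, and suppose that the function $g$ of Section \ref{sec:split} satisfies \eqref{eq:regime} for each $\eps=\eps_j$. Then $\sum_i\ell_i\ge\log(1/t)$. Equality implies that $A=\prod_i[0,e^{-\ell_i}]$ up to a null set.
\end{proposition}

\begin{proof}
Put $C_1=(4M+3)C_0$, $c_1=(1-\sigma)/2$ and $R=2C_1/c_1$, and fix an integer $J\ge R+2$. Choose $\eps_1\le1/4$ such that
\begin{equation}\label{eq:eps1}
C_1\eps_1^{1-\sigma}<1-\max(\beta_*,2^{\sigma-1}),
\end{equation}
and let $\eps_{j+1}=\eps_j/R$. In particular $C_1\eps_j\le1$ for all $j$.

\emph{Step 1: comparing $\E_AS_i$ with $\ell_i$.} We drop the index $i$. By concavity and \eqref{eq:m}, for $0\le s\le M\ell$,
\[
0\le\frac{v(\ell)-v(s)}{m(\ell)}+s-\ell\le\frac2L\int_\ell^s\log\frac\xi\ell\,d\xi\le\frac{2(s-\ell)^2}{L\ell}.
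\]
Let
\[
a=\frac{\E_A[v(T)-v(S)]}{m(\ell)}=\int_{M\ell}^\infty\theta(\xi)\frac{m(\xi)}{m(\ell)}\,d\xi,\qquad X=\E_AS-\ell+a .
\]
Put $s=S$, take expectations, and use \eqref{eq:theta} and $|\E_AS-\ell|\le M\ell$. We get
\[
0\le X\le\frac2{L\ell}\bigl(\Var_AS+M\ell(X+a)\bigr).
\]
For $L\ge4M$ it follows that
\begin{equation}\label{eq:jensen}
\E_AS\le\ell+\frac{4\Var_AS}{L\ell}-\Bigl(1-\frac{4M}L\Bigr)a .
\end{equation}

\emph{Step 2: an inequality for each $\eps=\eps_j$.} Insert \eqref{eq:jensen} into \eqref{eq:identity}, using $\int_0^{M\ell}\theta=\E_AS$. On $[M\ell,\lambda]$, \eqref{eq:m} gives
\[
1-\Bigl(1-\frac{4M}L\Bigr)\frac{m(\xi)}{m(\ell)}\le\frac{4M+2}L\log\frac\xi\ell .
\]
Therefore
\[
\psi(t)-t\sum_i\ell_i\le\Ent g-\Delta+(4M+2)t(\cV+\cT)
-t\sum_i\Bigl(1-\frac{4M}{L_i}\Bigr)\int_{\lambda_i}^\infty\theta_i(\xi)\frac{m(\xi)}{m(\ell_i)}\,d\xi .
\]
By Proposition \ref{prop:C}, $(4M+3)(\cV+\cT)\le\Delta+C_1\cP$. Using also \eqref{eq:entg} and \eqref{eq:theta}, we obtain
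\begin{equation}\label{eq:master}
\psi(t)-t\sum_i\ell_i+t\cV\le\sum_i\int_{T>M\ell_i}H_{i,\eps}(p)\,d\nu_i ,
\end{equation}
where, with the index $i$ dropped again,
\begin{multline*}
H_\eps=-\frac pL\int_{M\ell}^{\min(T,\lambda)}\log\frac\xi\ell\,d\xi
+1_{\{T>\lambda\}}\biggl[(1+\zeta)\beta(p)\,r\min(\alpha,1)+\frac{C_\zeta q}L\\
+C_1q\min(\alpha,\eps)-\Bigl(1-\frac{4M}L\Bigr)p\,\frac{v(T)-v(\lambda)}{m(\ell)}\biggr].
\end{multline*}
The left side of \eqref{eq:master} does not depend on $\eps$.

\emph{Step 3: $\sum_jH_{\eps_j}(p)<0$ whenever $T>M\ell$.} Write $T=\ell^{1-\gamma}$, so that $T>\lambda$ if and only if $\gamma>\eps$. If $\gamma\le\eps_J$, every term is negative. Two cases remain.

\emph{Case A: $\gamma>1/2$.} Here $v(\lambda)=o(1)v(T)$, and $pv(T)=h(p)$. By \eqref{eq:compare},
\[
H_\eps\le\Bigl(\beta(p)\min(\alpha,1)^{1-\sigma}+C_1\eps^{1-\sigma}-1+o(1)\Bigr)\frac{h(p)}{m(\ell)} .
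\]
If $p<1/2$, then $\beta(p)=\beta_*$. If $p\ge1/2$, then $\alpha\le1/2+o(1)$. In both situations $H_\eps<0$ by \eqref{eq:eps1}.

\emph{Case B: $\eps_J<\gamma\le1/2$.} Here $p=1-o(1)$, $q\le T$ and $\alpha=1-\gamma+o(1)$. If $\gamma\le\eps$, the integral over $[T/2,T]$ gives $H_\eps\le(-\gamma/2+o(1))T$.

Now let $\gamma>\eps$. Then $r\le T-\lambda$ and $v(T)-v(\lambda)\ge(T-\lambda)m(T)$. Also $m(T)/m(\ell)=(1-\gamma)^\sigma+o(1)$, and $(1-\gamma)^\sigma-(1-\gamma)\ge c_1\gamma$. Hence
\[
H_\eps\le-c_1\gamma(T-\lambda)+(C_1\eps+o(1))T .
\]
If $\gamma\ge R\eps$, then $\lambda=o(1)T$, and this bound is at most $(-c_1\gamma/2+o(1))T$. If $\eps<\gamma<R\eps$, it is at most $(C_1\gamma+o(1))T$. The latter happens for at most one $j$. Altogether,
\[
\sum_jH_{\eps_j}\le\Bigl(\bigl(C_1-\tfrac12(J-1)c_1\bigr)\gamma+o(1)\Bigr)T\le\bigl(-\tfrac12c_1\eps_J+o(1)\bigr)T<0 .
\]

Summing \eqref{eq:master} over $j$ now gives $\psi(t)\le t\sum\ell_i$, which is the asserted inequality. If equality holds, then $\cV=0$ and $\nu_i(T>M\ell_i)=0$ for all $i$. So $T_i$ is almost surely constant on $A$, and the constant is $\ell_i$ by \eqref{eq:theta}. Since $x_i\le p_i(x)$ on $A$, the set $A$ lies in $\prod_i[0,e^{-\ell_i}]$ up to a null set. The two sets have the same measure.
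\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Boxes of measure $\bar t$ and their complements attain equality by direct computation. Let $A\subset[0,1]^n$ be decreasing, with measure $t\in[1/2,1)$, and put $\ell_i=v^{-1}(I_i^h(A)/t)$. If $\ell_i=0$, then up to a null set $A$ does not depend on $x_i$, and we discard this coordinate. Suppose that
\begin{equation}\label{eq:suppose}
\sum_i\ell_i\le\log(1/t).
\end{equation}
It suffices to show that $A$ is a box, or that $t=1/2$ and the complement of $A$ is a box. For small $\delta$, \eqref{eq:standing} holds with $L_0$ as large as we wish. If $t\ge1/2+\eta$, Proposition \ref{prop:D} finishes the proof. So assume $1/2\le t\le1/2+\eta$.

Let $\Gamma$ be the measure on pairs $(i,p)$ whose $i$th part is $h(p)\,\nu_i(dp)/m(\ell_i)$. By \eqref{eq:asymp} and \eqref{eq:suppose}, its total mass is at most $\psi(t)+o(1)$. Apply Proposition \ref{prop:A} to $1_A$ with $F=F_{1/2-\zeta,\,1/2}$, for which $F(t)=\psi(t)$ and $\beta=1+o(1)$. With \eqref{eq:compare} this gives
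\[
\psi(t)\le\int\min(\alpha_i,1)^{1-\sigma}\,d\Gamma+o(1).
\]
Consequently
\begin{equation}\label{eq:conc}
\Gamma\{\alpha_i\le1-\eps_J/2\}=o(1).
\end{equation}
Moreover $\psi(t)/2\le(\log2)/4<0.174$. So at least one of $\Gamma\{p<1/2\}$ and $\Gamma\{p>1/2\}$ is at most $0.175$.

\emph{Case A: $\Gamma\{p<1/2\}\le0.175$.} Let $\eps=\eps_j$. If $T>\lambda_i$, then $p<1/2$ or $\alpha_i\le1-\eps_J/2$. By \eqref{eq:varg}, \eqref{eq:compare} and \eqref{eq:conc},
\[
\Var g\le\Gamma\{T>\lambda_i\}+o(1)\le0.175+o(1)\le0.18 .
\]
Proposition \ref{prop:D} and \eqref{eq:suppose} show that $A$ is a box.

\emph{Case B: $\Gamma\{p>1/2\}\le0.175$.} Let $A'=\{x:(1-x_1,\dots,1-x_n)\notin A\}$. This set is decreasing and has measure $t'=1-t$. Its threshold measures are the images of the $\nu_i$ under $p\mapsto1-p$, so it has the same $h$-influences as $A$. Put $\ell_i'=v^{-1}(I_i^h(A)/t')$. Since $sm(s)/v(s)\to1$ as $s\to0$,
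\[
\ell_i\le\ell_i'\le(t/t')^{1.1}\ell_i .
\]
Thus $A'$ satisfies \eqref{eq:standing}, with $L_0-1$ in place of $L_0$, and $m(\ell_i')=(1+o(1))m(\ell_i)$. The variance estimate of Case A therefore applies to $A'$. Proposition \ref{prop:D} gives
\[
\log\frac1{t'}\le\sum_i\ell_i'\le\Bigl(\frac t{t'}\Bigr)^{1.1}\log\frac1t .
\]
The function $u^{1.1}\log(1/u)$ is strictly decreasing on $[0.49,1]$, so this forces $t=t'=1/2$. Equality then holds in Proposition \ref{prop:D}, and $A'$ is a box. \qed

\subsection{Proofs of Theorems \ref{thm:kkl} and \ref{thm:tal} and of Corollary \ref{cor:iso}}

The following arguments apply for every $\rho>1$. Theorem \ref{thm:tal} follows from Theorem \ref{thm:main} and $\ig_i\ge I_i^h$. To construct the box $B$, decrease the numbers $\ell_i=v^{-1}(\ig_i(A)/\bar t)$ until their sum is $\log(1/\bar t)$, and take factors of measures $e^{-\ell_i}$.

Next, $\cI_n(t)=\bar t\,v\bigl(n^{-1}\log(1/\bar t)\bigr)$. Choose $n_0$ with $v(n_0^{-1}\log2)\le\delta$, so that $\cI_n(t)\le\delta$ for all $n\ge n_0$ and all $t$. If $I_i^h(A)\le\cI_n(t)$ for every $i$, then Theorem \ref{thm:main} applies and forces $I_i^h(A)=\cI_n(t)$ for every $i$. Hence
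\[
\max_i\ig_i(A)\ge\max_iI_i^h(A)\ge\cI_n(t).
\]
The monotone equality cases are given by Theorem \ref{thm:main}. This proves Theorem \ref{thm:kkl}.

Finally, by \cite[Lemma 4.2]{KMS}, the boundary measure in Corollary \ref{cor:iso} is at least $\sum_iI_i^h(A)$ for every Borel set. For a transitive set the terms are equal, so the sum is at least $n\cI_n(t)$. The box $(-\infty,\Phi^{-1}(\bar t^{1/n})]^n$ and its complement attain this value, and one of them has measure $t$. \qed

\begin{remark}\label{rem:small}
The proof gives \eqref{eq:kkl} whenever $\cI_n(t)\le\delta$. It therefore holds in every dimension if $t$ is close enough to $0$ or $1$. For general Boltzmann measures it does not hold for all $n$ and $t$. Take $n=3$ and $t=1/2$. The set of points with at least two positive coordinates has influences $\phi(0)/2$. On the other hand, $\cI_3(1/2)/\phi(0)\to2^{-2/3}>1/2$ as $\rho\to\infty$.
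\end{remark}

\end{document}
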